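# Computing Elementary Symmetric Polynomials of Large Degree Modulo Composite Numbers

Claude

*Autonomous unpublished manuscript*

**Abstract**

Grolmusz showed that the elementary symmetric polynomial $S_n^k$ has small homogeneous depth-3 circuits modulo a composite number $m$, if each of its coefficients may be replaced by a non-zero idempotent (by 1, 3 or 4 when $m=6$). His circuits have sublinear size for $k\le c\log\log n$, and they require $m$ to be coprime to $k!$. We prove that for every fixed $m$ with $r\ge2$ distinct prime divisors, and for every $k$, size $\exp(O(k+\log^9 n))$ suffices. We also prove that $2^{\Omega(k)}$ multiplications are necessary for $k\le n/2$. The optimum is therefore $2^{\Theta(k)}$ throughout the range $\log^9 n\le k\le n/2$, whereas prime moduli require size $(n/k)^{\Omega(k)}$. A second construction has size $n^{o(1)}$ for all $k=o((\log n)^{1-1/r})$. Neither construction needs a coprimality assumption. The main new tool is a polynomial of degree $O(b+L^8)$ that represents, modulo $m$, the AND of $b$ ORs of $L$ variables each.

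## 1 Introduction

Two primes together can sometimes do much more than either of them alone. The basic example is due to Barrington, Beigel and Rudich [BBR94]: the OR of $L$ bits needs degree $\Omega(L)$ modulo a prime, but only degree $O(\sqrt L)$ modulo 6. Their polynomial underlies the large set-systems of Grolmusz [Gro00] and the locally decodable codes of Efremenko [Efr12].

Grolmusz [Gro02] carried this phenomenon over to arithmetic circuits. He considered the elementary symmetric polynomial and its $k$-linear version,

$$S_n^k(x)=\sum_{I\subseteq[n],\,|I|=k}x_I,\qquad S_n^k(x^1,\dots,x^k)=\sum_{i_1,\dots,i_k\ \text{distinct}}x^1_{i_1}\cdots x^k_{i_k},$$

where $[n]=\{1,\dots,n\}$ and $x_I=\prod_{i\in I}x_i$.

The model is the $\Sigma\Pi\Sigma$ circuit, that is, a sum of products of affine forms. Its size is the number of its gates. It is *homogeneous* if the forms have no constant terms and all products have the same number of factors. It is *multilinear* if the factors of each product use disjoint sets of variables.

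Exact computation in this model is expensive. Graham and Pollak [GP72] showed that $n-1$ complete bipartite graphs are needed to partition the edges of $K_n$, and Alon [Alo86] found the order of magnitude $n^{\lfloor k/2\rfloor}$ for $k$-uniform hypergraphs with $k$ fixed. The partial derivative method of Nisan and Wigderson [NW97] gives the lower bound $(n/k)^{\Omega(k)}$ for homogeneous circuits when $k=o(n)$.

If the coefficients may be arbitrary non-zero complex numbers, then $6.75^k$ products suffice, by a result of Pratt [Pra18]. Modulo 2 there is no such freedom, and the Nisan–Wigderson bound applies.

Let $m$ have $r\ge 2$ distinct prime divisors. The main theorem of [Gro02] computes an *a-strong representation* (Definition 1 below) of $S_n^k(x^1,\dots,x^k)$ modulo $m$ in size

$$\exp\left(\exp(O(k))\sqrt[r]{\log n}\,\log\log n\right).\tag{1}$$

The same bound follows for $S_n^k(x)$ when $m$ is coprime to $k!$. For a fixed modulus this condition holds only for finitely many $k$. We know of no later improvement of the dependence on $k$.

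Here we remove the coprimality condition and replace the doubly exponential dependence on $k$ by the bound $\exp(O(k+\log^9n))$. This is optimal up to the constant in the exponent for $\log^9n\le k\le n/2$. We also extend the range of sublinear size from $k\le c\log\log n$ to $k\le c(\log n)^{1-1/r}$.

We do not determine the optimum for smaller $k$. In particular, we leave open whether sublinear size is possible up to $k=c\log n$, the limit set by our lower bound. For $k=2$ we recover the bound of [Gro02] and do not improve it. That case is a question about matching vector families; see [BDL14, DG26] for limitations of these families, and [BPP26] for recent codes that avoid them. Our constructions use random choices, and we do not claim that they are explicit.

Throughout, $m=p_1^{e_1}\cdots p_r^{e_r}$ is fixed, and implied constants depend only on $m$. Logarithms are binary, and $n\ge4$.

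### 1.1 A-strong representations and their limits

**Definition 1 ([Gro02])** *Let $f$ and $g$ be multilinear polynomials over $Z_m$. We call $g$ an* a-strong representation *of $f$ if the following holds for every monomial. Its coefficients in $f$ and $g$ agree modulo at least one $p_i^{e_i}$, and its coefficient in $g$ vanishes modulo each $p_i^{e_i}$ for which they disagree.*

An element of $Z_m$ is idempotent exactly when it is 0 or 1 modulo every $p_i^{e_i}$. So an a-strong representation of either version of $S_n^k$ has the same monomials as $S_n^k$, with *non-zero idempotent* coefficients.

**Example 2** *Modulo 6, the polynomial $3(x_1+x_2)(x_3+x_4)+4(x_1+x_3)(x_2+x_4)$ is an a-strong representation of $S_4^2(x)$.*

We first show that exponential growth in $k$ cannot be avoided. Part (i) adapts the method of Grigoriev and Karpinski [GK98] and of Grigoriev and Razborov [GR00]. Part (ii) uses that of [NW97].

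**Theorem 3** *(i) Let $k\le n/2$ be sufficiently large. Every $\Sigma\Pi\Sigma$ circuit, homogeneous or not, that computes an a-strong representation of $S_n^k(x)$ modulo $m$ has $2^{\Omega(k)}$ product gates.*

*(ii) Let $k\le n$. Every homogeneous $\Sigma\Pi\Sigma$ circuit that computes an a-strong representation of $S_n^k(x^1,\dots,x^k)$ modulo $m$ has at least $\frac1r\binom{k}{\lfloor k/2\rfloor}$ product gates.*

**Proof:** (i) Suppose that $g=\sum_I F(I)x_I$ is computed with $R$ product gates. For some prime $p\mid m$, at least a $1/r$ fraction of the $k$-sets satisfy $F(I)\not\equiv0\pmod p$. From now on we work over $\mathbb F_p$. Put

$$j=\lfloor k/(100p)\rfloor,\qquad w=k-j,\qquad n'=\lfloor pw/(p-1)\rfloor .$$

Then $k\le n'\le 2k\le n$. By averaging, we can set all but $n'$ variables to zero so that the fraction of $k$-sets with $F(I)\ne0$ is still at least $1/r$.

Call a product gate *heavy* if it has $4pj$ factors with linearly independent linear parts. At a uniform point $a\in\mathbb F_p^{n'}$ these factors vanish independently, each with probability $1/p$. By Chernoff's bound, the probability that at most $j$ of them vanish is at most $e^{-j}$.

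Call $a$ *good* if every heavy gate has more than $j$ factors vanishing at $a$. At a good point, all partial derivatives of order $j$ of all heavy gates vanish. Call a $w$-set *good* if it is the support of a good point.

The most likely size of the support of $a$ is $\lfloor(n'+1)(1-1/p)\rfloor=w$, so this size has probability at least $1/(2k+1)$. Hence the fraction of $w$-sets that are not good is at most $(2k+1)Re^{-j}$. If this quantity exceeds $1/(2r)$, then $R=2^{\Omega(k)}$ and we are done.

Otherwise, choose a uniform $k$-set $I$ and a uniform $w$-subset of it. Conditioned on $F(I)\neq0$, the subset is good with probability at least $1/2$. So we can fix $I$ with $F(I)\ne0$ that has at least $\frac12\binom kj$ good subsets $W$. For each of them fix a good point $a_W$ with support $W$. Consider the matrix

$$\big((\partial_{I\setminus W'}\,g)(a_W)\big)_{W',W},$$

where $\partial_S$ differentiates once by each variable indexed by $S$.

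The polynomial $\partial_{I\setminus W'}g$ is multilinear and homogeneous of degree $w$, so only its monomial $x_W$ can contribute at $a_W$. This monomial has coefficient $F(I)$ if $W=W'$. Otherwise it is absent, since then $W$ meets $I\setminus W'$. The matrix is therefore diagonal and invertible, and its rank is at least $\frac12\binom kj\ge\frac12(100p)^j$.

Heavy gates contribute zero to this matrix. Any other gate is a polynomial in fewer than $4pj$ linear forms. By the chain rule, its derivatives of order $j$ span a space of dimension at most $\binom{4pj+j}{j}\le(13p)^j$. Thus $R\ge 7^j/2=2^{\Omega(k)}$.

(ii) Set $x^a_i=0$ for $i>k$. What remains is $\sum_\pi F(\pi)\prod_a x^a_{\pi(a)}$, summed over the permutations of $[k]$. Reduce modulo a prime $p\mid m$ for which at least a $1/r$ fraction of the coefficients survive, and let $j=\lfloor k/2\rfloor$.

For each $j$-set $U\subseteq[k]$, at least a $1/r$ fraction of the $j$-sets $V$ equal $\pi(U)$ for a surviving $\pi$. For each such pair $(U,V)$ choose one $\pi$, and differentiate by the variables $x^a_{\pi(a)}$, $a\in U$. The result is non-zero, and all its monomials have upper index set $[k]\setminus U$ and lower index set $[k]\setminus V$. So we obtain at least $\frac1r\binom kj^2$ linearly independent derivatives. The derivatives of order $j$ of a product of $k$ linear forms span a space of dimension at most $\binom kj$, and the bound follows. □

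For comparison, we recall why the bound of [NW97] holds modulo a prime power, where a-strong representation means exact computation. Let $j=\lfloor k/2\rfloor$, and take $j$ disjoint groups of $v=\lfloor (n-1)/j\rfloor$ variables, avoiding $x_n$. Differentiate $S_n^k(x)$ by one variable from each group. Then read off the coefficients of the monomials having one variable from each group (multiplied by $x_n$ if $k$ is odd). The resulting matrix is the $j$-th Kronecker power of the $v\times v$ matrix with zeros on the diagonal and ones elsewhere. Hence a homogeneous circuit needs at least $(v-1)^j/2^k$ product gates. Together with Theorem 3(i), this gives size $(n/k)^{\Omega(k)}$ for all $2\le k\le n/2$.

## 2 The Constructions

**Theorem 4** *Let $m$ have $r\ge2$ distinct prime divisors, and let $2\le k\le n$. Then a-strong representations modulo $m$ of both $S_n^k(x)$ and $S_n^k(x^1,\dots,x^k)$ can be computed by homogeneous multilinear $\Sigma\Pi\Sigma$ circuits within each of the following size bounds:*

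$$\text{(i)}\quad \exp\left(O\left(\sqrt[r]{k\log n\,(k+\log\log n)^{r-1}}\right)\right);\qquad\qquad \text{(ii)}\quad \exp\left(O(k+\log^9n)\right).$$

Part (ii) and Theorem 3 settle the problem for large $k$, up to the constant in the exponent.

**Corollary 5** *Let $r\ge2$ and $\log^9n\le k\le n/2$. For either version of $S_n^k$, the least size of a homogeneous $\Sigma\Pi\Sigma$ circuit computing an a-strong representation modulo $m$ is $2^{\Theta(k)}$. For $S_n^k(x)$ this remains true if inhomogeneous circuits are allowed.*

The exponent in part (i) is $O((k+\log\log n)\sqrt[r]{\log n})$, which gives:

**Corollary 6** *Let $r\ge2$. The size is sublinear in $n$ for $k\le c(\log n)^{1-1/r}$, where $c=c(m)>0$, and it is $n^{o(1)}$ for $k=o((\log n)^{1-1/r})$.*

The proof produces covers of hypergraphs, so it also gives a result of Graham–Pollak type.

**Corollary 7** *Let $r\ge2$. The complete $k$-uniform hypergraph on $n$ vertices has a cover by complete $k$-partite $k$-uniform hypergraphs, with repetitions allowed, in which the multiplicity of every edge is a non-zero idempotent modulo $m$. The number of members of the cover satisfies both bounds of Theorem 4.*

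### 2.1 The construction for small $k$

We follow the plan of [Gro02], which is to find an initial cover and then apply a polynomial of low degree to it. There are two changes. We work with unordered sets, so we never divide by $k!$. We also substitute for each variable of the polynomial a large disjoint union of boxes, in place of a single box.

A *$k$-box* is a list $C=(C_1,\dots,C_k)$ of pairwise disjoint, possibly empty subsets of $[n]$. It *covers* a $k$-set $I$ if $I$ has one element in each class $C_a$. Writing $1_C(I)$ for the indicator of this event, we have

$$\prod_{a=1}^k\sum_{i\in C_a}x_i=\sum_{|I|=k}1_C(I)\,x_I.\tag{2}$$

For a function $F$ from $k$-sets to $Z_m$, let its *cost* $\kappa(F)$ be the least number of box indicators of which $F$ is a linear combination. The cost is subadditive.

**Lemma 8** *(a) $\kappa(FG)\le 2^k\kappa(F)\kappa(G)$.*

*(b) If all values of $F$ are non-zero idempotents, then both versions of $S_n^k$ have a-strong representations computed by homogeneous multilinear circuits of size $O(k2^k\kappa(F))$.*

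**Proof:** Both parts use Ryser's inclusion–exclusion formula [Rys63]. For $W\subseteq[k]$ let $C_W=\bigcup_{a\in W}C_a$. For any indices $i_1,\dots,i_k$, the sum

$$\sum_{W\subseteq[k]}(-1)^{k-|W|}\,[\,i_1,\dots,i_k\in C_W\,]\tag{3}$$

equals 1 if the indices meet every class of $C$, and 0 otherwise. In the first case they are distinct and form a set covered by $C$.

(a) For another box $C'$, the function $1_{C'}(I)\,[I\subseteq C_W]$ is the indicator of the box with classes $C'_a\cap C_W$. By (3), $1_C1_{C'}$ has cost at most $2^k$. Now expand $FG$.

(b) For $S_n^k(x)$, use (2). For the $k$-linear version, replace each product (2) by

$$\sum_{W\subseteq[k]}(-1)^{k-|W|}\prod_{a=1}^k\sum_{i\in C_W}x^a_i.$$

By (3), the resulting coefficient of $x^1_{i_1}\cdots x^k_{i_k}$ is $F(\{i_1,\dots,i_k\})$ when the indices are distinct, and 0 otherwise. □

It is thus enough to find a function $F$ of small cost whose values are non-zero idempotents. Corollary 7 then follows as well, by repeating each box at most $m-1$ times according to its coefficient.

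We shall use the following estimate twice. Suppose that each of $8\ell$ trials succeeds with probability at least $1/2$, conditioned on the past. Then the number $X$ of successes satisfies

$$\Pr[X<\ell]\le 2^{\ell}\,\mathbb E\,2^{-X}\le2^\ell(3/4)^{8\ell}\le4^{-\ell}.\tag{4}$$

When a procedure finishes early, we count its unused trials as successes.

The initial cover comes from the random splitting procedure known as the tree algorithm [Cap79].

**Lemma 9** *Let $2\le k\le n$, let $\ell\ge k$ be an integer, and let $L=\lceil (k\log n)/\ell\rceil$. There are 0-1 valued functions $T_1,\dots,T_L$ on $k$-sets, each of cost $2^{O(\ell)}$, such that for every $I$ some $T_j(I)$ equals 1.*

**Proof:** Fix sets $U_1,\dots,U_{8\ell}\subseteq[n]$. Given $I$, we maintain an ordered partition of $[n]$ into cells, starting from a single cell. In step $s$, take the first cell $Y$ that contains at least two elements of $I$, and replace it by $Y\cap U_s$ and $Y\setminus U_s$. Record, for each of the two new cells, whether it contains zero, one, or at least two elements of $I$. Stop and accept as soon as every cell contains at most one element of $I$. Let $T(I)=1$ if this happens within $8\ell$ steps, and $T(I)=0$ otherwise.

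The record determines all the cells. In an accepting record that occurs for some $k$-set, exactly $k$ final cells are marked "one", and these form a box. Every $k$-set with this record is covered by the box. Conversely, all sets covered by the box have the same number of elements in each final cell, hence in each earlier cell, so they all have this record. Thus $T$ is a sum of box indicators, one for each accepting record that occurs. There are fewer than $9^{8\ell+1}$ records.

Now choose the $U_s$ uniformly and independently. In each step, both new cells meet $I$ with probability at least $1/2$, and $k-1$ such steps lead to acceptance. By (4), $\Pr[T(I)=0]\le4^{-\ell}$. For $L$ independent copies of $T$, the probability that some $I$ is rejected by all of them is at most $n^k4^{-\ell L}<1$. □

The next lemma contains the standard ingredients of the polynomial of [BBR94]. The degree of a function on the Boolean cube means the degree of its unique multilinear polynomial.

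**Lemma 10** *(a) Let $P$ be a power of the prime $p$. A function $\{0,1\}^N\to\mathbb F_p$ that depends only on the Hamming weight modulo $P$ has degree less than $P$.*

*(b) Let $f_i:\{0,1\}^N\to\mathbb F_{p_i}$ have degree at most $D$, for $i=1,\dots,r$. There is a multilinear polynomial $f$ over $Z_m$, of degree $O(D)$, whose values on the cube are idempotents, and which vanishes exactly where all the $f_i$ vanish.*

**Proof:** (a) Since $(1+X)^P=1+X^P$ over $\mathbb F_p$, the functions $w\mapsto\binom wj$ with $0\le j<P$ have period $P$. Their values at $w=0,\dots,P-1$ form a unitriangular matrix, so they span all functions of period $P$. When $w$ is the weight of $y$, we have $\binom wj=S_N^j(y)$.

(b) Lift $f_i$ to an integer polynomial and raise it to the power $(p_i-1)p_i^{e_i-1}$, which is at least $e_i$. Modulo $p_i^{e_i}$, the result is 0 where $f_i=0$, and it is 1 elsewhere by Euler's theorem. Combine these polynomials by the Chinese Remainder Theorem, and reduce using $y_j^2=y_j$. □

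**Proof of Theorem 4(i):** Apply Lemma 9 with $\ell=k+\lceil\log\log n\rceil$. Then $L=O((k\log n)/\ell)$ and $\log(L+1)=O(\ell)$.

Let $P_i$ be the least power of $p_i$ exceeding $L^{1/r}$, and let $f_i(y)$ indicate that the weight of $y\in\{0,1\}^L$ is not divisible by $P_i$. Since $\prod_iP_i>L$, the only common zero of the $f_i$ is $y=0$. By Lemma 10 there is a polynomial $f$ of degree $D=O(L^{1/r})$, without constant term, such that

$$F(I)=f(T_1(I),\dots,T_L(I))$$

is a non-zero idempotent for every $I$.

The polynomial $f$ has at most $(L+1)^D$ monomials. By Lemma 8(a), each contributes cost $2^{O(\ell D)}$. Hence

$$\log\kappa(F)=O(\ell L^{1/r})=O\left(\sqrt[r]{k\log n\cdot\ell^{\,r-1}}\right).$$

Lemma 8(b) completes the proof. □

### 2.2 A polynomial for the AND of ORs

For large $k$ we need a replacement for the polynomial of [BBR94]. Write a point of $(\{0,1\}^L)^b$ as $y=(y_1,\dots,y_b)$, and call it *full* if none of the blocks $y_i$ is zero.

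**Theorem 11** *Let $r\ge2$, $b\ge1$ and $L\ge2$. There is a multilinear polynomial $f$ over $Z_m$, of degree $O(b+L^8)$, whose value at $y\in(\{0,1\}^L)^b$ is a non-zero idempotent if $y$ is full, and 0 otherwise.*

Modulo a prime $p$, any polynomial with this zero set has degree at least $bL/(p-1)$, since its $(p-1)$-st power agrees on the cube with $\prod_i(1-\prod_j(1-y_{ij}))$. Modulo 6, the best known degree for one OR is $O(\sqrt L)$. The theorem says that when there are many ORs, constant degree per OR is enough.

The idea is as follows. Each of two primes treats the blocks as elements of an extension field, multiplies them in groups, and tries to certify that the products are non-zero. Each prime fails on some full inputs, and we must arrange that they never fail together. We split every product into two factors, one known to each prime. The second prime chooses its test according to its factor of the *first* prime's products. The first prime can work out the few choices for which that test would fail, and so it has only a short list of cases to handle. This way of reasoning is familiar from hat guessing games [BHKL08].

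We begin with the tests. They share one budget of repetitions among many instances, as in the amortized equality protocol of [FKNN95].

Let $K$ be a finite field of characteristic $p$. A *probe* for $K^h$ is a sequence $\lambda_1,\dots,\lambda_{8h}$ of $\mathbb F_p$-linear maps $K\to\mathbb F_p$. It runs on $z\in K^h$ with a pointer that starts at the first coordinate. In step $s$ it applies $\lambda_s$ to the coordinate under the pointer, and it advances the pointer if the result is non-zero. It accepts as soon as the pointer passes the last coordinate. If this does not happen within $8h$ steps, it rejects.

**Lemma 12** *(a) Every probe rejects every vector that has a zero coordinate.*

*(b) A uniformly random probe rejects a fixed $z\in(K^*)^h$ with probability at most $4^{-h}$.*

*(c) Suppose that the coordinates of $z(y)$ are polynomials over $K$ of degree at most $D$ in Boolean variables $y$. Then the indicator that a fixed probe accepts $z(y)$ has degree at most $8h(p-1)D$ over $\mathbb F_p$.*

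**Proof:** The pointer cannot pass a zero coordinate, which gives (a). At a non-zero coordinate it advances with probability $1-1/p\ge1/2$, so (4) gives (b).

For (c), note that monomials in $y$ take only the values 0 and 1. Hence $\lambda_s(z_j(y))$ is the polynomial obtained by applying $\lambda_s$ to the coefficients of $z_j$. Its $(p-1)$-st power indicates whether it is non-zero. The indicator of a given run of the probe is a product of at most $8h$ such indicators or their complements. Now sum over the accepting runs. □

The next lemma turns residues modulo $P$ and $Q$ into additive shares over the integers. One common shift prevents all carries. Local conversions of a similar kind occur in homomorphic secret sharing [BGI16].

**Lemma 13** *Let $P$ and $Q$ be coprime, and let $H_1,\dots,H_d$ be non-negative integers with sum less than $PQ$. There are maps*

$$A:Z_P^d\times Z_{PQ}\to\mathbb Z^d,\qquad B:Z_Q^d\to\mathbb Z^d,\qquad \Theta:Z_Q^d\to Z_{PQ}$$

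*with the following property. If $E\in\mathbb Z^d$ satisfies $0\le E_\nu\le H_\nu$ for all $\nu$, and $\alpha=E\bmod P$, $\beta=E\bmod Q$, then*

$$E=A(\alpha,\Theta(\beta))+B(\beta).$$

**Proof:** Let $u_\nu\in Z_{PQ}$ be congruent to $\alpha_\nu$ modulo $P$ and to 0 modulo $Q$. Let $v_\nu\in Z_{PQ}$ be congruent to 0 modulo $P$ and to $\beta_\nu$ modulo $Q$. Write $\langle\cdot\rangle$ for the least non-negative residue modulo $PQ$.

For each $\nu$, exactly $H_\nu$ values of $\theta\in Z_{PQ}$ violate the inequality $\langle\theta-v_\nu\rangle<PQ-H_\nu$. So we can choose $\Theta(\beta)$, depending only on $\beta$, that satisfies all $d$ inequalities. Define

$$A(\alpha,\theta)_\nu=\langle\theta+u_\nu\rangle,\qquad B(\beta)_\nu=-\langle\Theta(\beta)-v_\nu\rangle.$$

The integer $E_\nu-B(\beta)_\nu$ lies in $[0,PQ)$. Since $E_\nu\equiv u_\nu+v_\nu \pmod{PQ}$, it is congruent to $\Theta(\beta)+u_\nu$. Therefore it equals $A(\alpha,\Theta(\beta))_\nu$. □

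**Proof of Theorem 11:** Let $p\ne q$ be prime divisors of $m$. We construct functions $f_p$ over $\mathbb F_p$ and $f_q$ over $\mathbb F_q$, of degree $O(b+L^8)$, whose common zeros are exactly the points that are not full. The theorem then follows from Lemma 10(b), with the zero function for the other primes.

*Step 1: parameters and products.* Let $K=\mathbb F_{p^L}$, $K'=\mathbb F_{q^L}$ and $N=\lceil L\log\max(p,q)\rceil$, so that both fields have at most $2^N$ elements. Let $P$ and $Q$ be the least powers of $p$ and $q$ exceeding $\sqrt{2bN}$. Put

$$h=\lceil\log(NPQ)\rceil,\qquad h'=hN,\qquad \Gamma=(K^*)^h,\qquad\Gamma'=(K'^*)^{h'}.$$

We regard $\Gamma$ and $\Gamma'$ as groups under coordinatewise multiplication. Note that $|\Gamma|<2^{h'}$ and $|\Gamma'|<2^{Nh'}$.

Fix bases of $K$ over $\mathbb F_p$ and of $K'$ over $\mathbb F_q$. Read as a coordinate vector, a block $y_i$ gives an element of each field. This element is a linear form in the bits of $y_i$, and it is zero only for $y_i=0$.

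Divide $[b]$ into $h$ parts of size at most $\lceil b/h\rceil$. Let $z(y)\in K^h$ list the products in $K$ of the blocks in each part, an empty product being 1. In the same way, divide $[b]$ into $h'$ parts of size at most $\lceil b/h'\rceil$, and define $z'(y)\in K'^{\,h'}$. If $y$ is full, then $z(y)\in\Gamma$ and $z'(y)\in\Gamma'$. Otherwise both vectors have a zero coordinate.

*Step 2: counters.* Fix generators of $K^*$ and $K'^*$, and write discrete logarithms with $N$ binary digits. For each part of the first partition and each digit position, count the non-zero blocks in that part whose logarithm in $K^*$ has a 1 in that position. Do the same for the second partition and $K'^*$.

This gives a vector $E(y)$ of $d=(h+h')N$ counters. Each counter is at most the size of its part, and these bounds add up to $2bN<PQ$. Let $A,B,\Theta$ be the corresponding maps from Lemma 13.

Logarithms add under multiplication. Hence there are group homomorphisms $\chi:\mathbb Z^d\to\Gamma$ and $\chi':\mathbb Z^d\to\Gamma'$ such that $z(y)=\chi(E(y))$ and $z'(y)=\chi'(E(y))$ for all full $y$. Put

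$$\alpha=\alpha(y)=E(y)\bmod P,\qquad \beta=\beta(y)=E(y)\bmod Q.$$

For full $y$ and $\theta=\Theta(\beta)$, Lemma 13 gives

$$z(y)=\chi(A(\alpha,\theta))\,\chi(B(\beta)),\qquad z'(y)=\chi'(A(\alpha,\theta))\,\chi'(B(\beta)).\tag{5}$$

Each counter is a sum of 0-1 valued functions of single blocks, and each such function has degree at most $L$ over any field. By Lemma 10(a), the indicator of any given value of $\alpha(y)$ has degree at most $dPL$ over $\mathbb F_p$. Likewise, the indicator of any given value of $\beta(y)$ has degree at most $dQL$ over $\mathbb F_q$.

*Step 3: the function $f_q$.* We choose probes $\tau_\mu$ for $K'^{\,h'}$, one for each $\mu\in\Gamma$, such that

$$\text{every element of }\Gamma'\text{ is rejected by }\tau_\mu\text{ for fewer than }N\text{ indices }\mu.\tag{6}$$

This is possible, because by Lemma 12(b) independent random probes violate (6) with probability at most

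$$|\Gamma'|\cdot|\Gamma|^N\cdot4^{-h'N}<2^{Nh'}\,2^{Nh'}\,4^{-h'N}=1.$$

For any $y$, full or not, put $\mu=\chi(B(\beta(y)))$. Let $f_q(y)=1$ if $\tau_\mu$ accepts the coordinatewise product

$$z'(y)\,\chi'(B(\beta(y)))^{-1},$$

and let $f_q(y)=0$ otherwise.

*Step 4: the function $f_p$.* For each $\alpha\in Z_P^d$, define the list

$$\mathcal L(\alpha)=\big\{\chi(A(\alpha,\theta))\,\mu\ :\ \theta\in Z_{PQ},\ \mu\in\Gamma,\ \tau_\mu\text{ rejects }\chi'(A(\alpha,\theta))\big\}\subseteq\Gamma.$$

By (6), it has fewer than $NPQ\le2^h$ elements. By Lemma 12(b) and the union bound, some probe $\sigma_\alpha$ for $K^h$ accepts all of them. Let $f_p(y)=1$ if $\sigma_{\alpha(y)}$ accepts $z(y)$, and let $f_p(y)=0$ otherwise.

*Step 5: correctness.* If $y$ is not full, both probes are run on vectors with a zero coordinate. So $f_p(y)=f_q(y)=0$ by Lemma 12(a).

Suppose that $y$ is full and $f_q(y)=0$. Put $\theta=\Theta(\beta)$ and $\mu=\chi(B(\beta))$. By the second equation in (5), the vector that $\tau_\mu$ rejected is $\chi'(A(\alpha,\theta))$. By the first equation,

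$$z(y)=\chi(A(\alpha,\theta))\,\mu\in\mathcal L(\alpha).$$

Hence $\sigma_\alpha$ accepts $z(y)$, and $f_p(y)=1$.

*Step 6: degree.* We have

$$f_p(y)=\sum_{\alpha_0\in Z_P^d}[\alpha(y)=\alpha_0]\cdot[\sigma_{\alpha_0}\text{ accepts }z(y)].$$

Similarly, $f_q$ is a sum over the values of $\beta$. In each of its terms the probe is fixed, and the coordinates of $z'(y)$ are multiplied by constants. Step 2 and Lemma 12(c) give

$$\deg f_p\le dPL+8h(p-1)\lceil b/h\rceil,\qquad \deg f_q\le dQL+8h'(q-1)\lceil b/h'\rceil.$$

Here $h,h'\le d=O(L^2\log(bL))$ and $P,Q=O(\sqrt{bL})$. So both degrees are

$$O\big(b+L^{7/2}\sqrt b\,\log(bL)\big).$$

With $M=b+L^8$, we have $L^{7/2}\le M^{7/16}$, $\sqrt b\le M^{1/2}$ and $\log(bL)=O(M^{1/16})$. Both degrees are therefore $O(M)$. □

### 2.3 The construction in general

**Proof of Theorem 4(ii):** Let $t=\lceil\log n\rceil$. If $k\le t$, the constant function 1 has cost at most $\binom nk\le2^{t^2}$, and Lemma 8(b) suffices. Otherwise write $k=b(t+1)+k_0$, with $b\ge1$ and $0\le k_0\le t$.

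List the elements of a $k$-set $I$ in increasing order. Its *skeleton* $J$ consists of the elements in positions $t+1,\,2(t+1),\dots,b(t+1)$, together with the last $k_0$ elements. There are at most $n^{b+t}\le2^{k+t^2}$ skeletons.

Let $s_1<\dots<s_b$ be the $b$ smallest elements of $J$, let $s_0=0$, and let $V_i$ be the set of integers strictly between $s_{i-1}$ and $s_i$. The sets with skeleton $J$ are exactly the sets

$$I=J\cup I_1\cup\dots\cup I_b,\qquad I_i\subseteq V_i,\quad |I_i|=t.\tag{7}$$

Apply Lemma 9 to $t$-sets, with $\ell=t$. We obtain functions $T_1,\dots,T_t$, each of cost $2^{O(t)}$, such that the vector $T(I_i)=(T_1(I_i),\dots,T_t(I_i))$ is never zero. Let $f$ be the polynomial of Theorem 11 with $L=t$; its degree is $D=O(b+t^8)$. Define

$$F(I)=f\big(T(I_1),\dots,T(I_b)\big).$$

The argument of $f$ is always full, so every value of $F$ is a non-zero idempotent. It remains to bound the cost of $F$.

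Setting any one block to zero makes $f$ vanish on the remaining cube. As $f$ is multilinear, it follows that every monomial of $f$ contains a variable from every block.

Fix a skeleton $J$ and a monomial of $f$, with $d_i\ge1$ variables in block $i$. After the substitution, the monomial becomes $\prod_iG_i(I_i)$, where $G_i$ is a product of $d_i$ of the functions $T_j$. By Lemma 8(a), $G_i$ is a linear combination of $2^{O(td_i)}$ indicators of $t$-boxes.

Choose one box from each of these $b$ combinations, and intersect the classes of the $i$-th box with $V_i$. List all the resulting classes together with the singletons of $J$. We obtain $bt+b+k_0=k$ disjoint classes, that is, a $k$-box. It covers exactly those sets (7) in which each $I_i$ is covered by the $i$-th chosen box.

Expanding the product, we see that the function equal to $\prod_iG_i(I_i)$ on the sets with skeleton $J$, and to 0 on all other sets, has cost at most $\prod_i2^{O(td_i)}=2^{O(tD)}$.

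The polynomial $f$ has at most $(bt+1)^D\le2^{tD}$ monomials. Summing over monomials and skeletons gives

$$\log\kappa(F)=O(k+t^2+tD)=O(k+\log^9n).$$

Lemma 8(b) completes the proof. □
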